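\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Hyp}[Th]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title[Open boundary conditions that are not energy stable]{Nonexistence of axisymmetric weak solutions to Navier--Stokes equations with open boundary conditions that are not energy stable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Navier--Stokes equations, Static and total pressure, Do-nothing condition, Backflow stabilization, Nonexistence}

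\subjclass[2020]{\emph{Primary}: 35Q30; \emph{Secondary}: 35A01, 35R25, 76D03, 76D05}

\begin{abstract}
When the total pressure is prescribed at the open ends of a pipe, the three-dimensional Navier--Stokes equations have a global weak solution for all data of finite energy. Whether this holds for the static pressure condition or the do-nothing condition is a long-standing question. We answer it in the negative for axisymmetric flows, already in a straight circular pipe. For the do-nothing condition with zero force, a generic axisymmetric initial velocity in $L^2$ has no axisymmetric weak solution on any time interval. For the static pressure condition, the same is true for a fluid at rest and a generic force in the energy class. For conditions with a backflow term, we prove that solutions exist for all data exactly when the inflow coefficient is at least $1/2$ and the outflow coefficient is at most $1/2$. The same threshold decides whether an a priori energy bound holds, in every domain with a flat outlet and without any symmetry.
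\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^3$ whose boundary $\Gamma$ consists of a wall $\Gamma_1$ and an open part $\Gamma_2$ (precise assumptions are given in Section \ref{sec_notation}). The velocity $u$ and the pressure $p$ of a fluid of unit density and viscosity satisfy
\begin{align}\label{original}\left\{\begin{aligned}
&\frac{\partial u}{\partial t}+(u\cdot\nabla)u-\Delta u+\nabla p=f&&\mbox{in }\Omega\times(0,T),\\
&\dvg u=0&&\mbox{in }\Omega\times(0,T),\\
&u=0&&\mbox{on }\Gamma_1\times(0,T),\\
&u(0)=u_0&&\mbox{in }\Omega.
\end{aligned}\right.\end{align}
A condition on $\Gamma_2$ has to be added. If $n$ is the outward unit normal, smooth solutions obey
\begin{align}\label{balance}
\frac12\frac{d}{dt}\int_\Omega|u|^2+\int_\Omega|\nabla u|^2
=\int_\Omega f\cdot u+\int_{\Gamma_2}\Big\{\Big(\frac{\partial u}{\partial n}-pn\Big)\cdot u-\frac12(u\cdot n)|u|^2\Big\}.
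\end{align}
The total pressure condition $u\times n=0$, $p+\frac12|u|^2=p^b$ of \cite{BCMP} cancels the cubic term. Weak solutions then exist for large data \cite{Bernard,Matsui}; Matsui \cite{Matsui} obtains them from the stability of a projection method.

In applications one often prescribes the static pressure instead:
\begin{align}\tag{P}\label{bcP}
u\times n=0,\quad p=0\qquad\mbox{on }\Gamma_2\times(0,T).
\end{align}
Another common choice is a member of the family
\begin{align}\tag{T}\label{bcT}
\frac{\partial u}{\partial n}-pn=\sigma(u\cdot n)\,u\quad\mbox{on }\Gamma_2\times(0,T),\qquad
\sigma(s):=\alpha\min\{s,0\}+\beta\max\{s,0\},
\end{align}
where $\alpha,\beta\in\R$. Nonzero boundary data can be included in $f$ in the weak formulation. The case $\alpha=\beta=0$ is the do-nothing condition studied by Heywood, Rannacher, and Turek \cite{HRT}. The cases $(\alpha,\beta)=(\frac12,0)$ and $(\frac12,\frac12)$ are the directional do-nothing condition \cite{BF,BM} and the convective condition \cite{SN}. In blood flow simulations, $\alpha$ is treated as an adjustable parameter \cite{EM}. The boundary integrand in (\ref{balance}) is always nonpositive under (\ref{bcT}) if and only if
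\begin{align}\label{stable}
\alpha\ge\frac12\ge\beta.
\end{align}

Poiseuille flow satisfies (\ref{bcP}) and the do-nothing condition, which explains their popularity. Neither condition controls the cubic term. For the do-nothing condition, solutions with regular data are known for small data or short times \cite{HRT,KS}. Global results for large data modify the problem, either by a variational inequality \cite{KN} or by an energy-stable boundary term \cite{BF,BM,FSS}. The existence of a global weak solution to the unmodified problem is recorded as open in \cite{BK,LH}. The closest negative result is due to Lanzend\"orfer and Hron \cite{LH}. They found explicit radial flows between two concentric open boundaries, with no no-slip wall, that blow up in finite time, and they observed similar behavior numerically in a diverging channel. This leaves open what happens in an ordinary pipe, and whether (\ref{stable}) is needed for existence or only for the known proofs.

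We prove that it is needed. In an axisymmetric domain with a flat outlet, all axisymmetric data of finite energy have an axisymmetric weak solution under (\ref{bcT}) if and only if (\ref{stable}) holds (Theorem \ref{thm_threshold}). If (\ref{stable}) fails, or if (\ref{bcP}) is imposed (Theorem \ref{thm_static}), then a generic force has no such solution on any time interval. For the do-nothing condition, this happens even with $f=0$ (Theorem \ref{thm_dn}). The condition (\ref{stable}) also characterizes the existence of an a priori energy bound in domains without symmetry (Theorem \ref{thm_general}).

\begin{Rem}
Our weak solutions are not required to satisfy any energy inequality. We do not exclude weak solutions that break the symmetry of the data. For the full three-dimensional problem, our conclusion is that either existence or uniqueness fails (Corollary \ref{cor_ill}). The bad data are not smooth, so there is no conflict with \cite{HRT,KS}.
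\end{Rem}

The proofs concentrate the flow near a small circle on the outlet. As the cross section of this ring shrinks, the equations reduce to a planar flow in a half-plane that carries the swirl as a passive scalar. Weak solutions of the reduced problem are unique, and the radius of the circle multiplies the energy by a factor that we are free to choose. Hence, existence in three dimensions would force a \emph{linear} energy bound in the half-plane. We disprove this bound by three explicit constructions. Placing a planar flow on a thin ring is also used, for a different purpose, in \cite{ABC}. The oscillations in Section \ref{sec_threshold} borrow an idea from convex integration for transport equations \cite{MS}, and the profile in Section \ref{sec_static} is known from the Prandtl equations \cite{CGIM}.

Section \ref{sec_pre} contains the notation, the weak formulations, and the main results, which are proved in Section \ref{sec_proofs}. Section \ref{sec_conclusion} lists the questions that remain. The lemmas of Section \ref{sec_pre} are proved in the Appendix.

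\section{Preliminaries}\label{sec_pre}

\subsection{Notation}\label{sec_notation}

The sets $\Gamma_1,\Gamma_2\subset\Gamma$ are disjoint and relatively open, have positive measure, and cover $\Gamma$ up to a null set. In the case (\ref{bcP}), $\Gamma_2$ is a finite union of planar pieces. We use cylindrical coordinates $(z,r,\vartheta)$ with the frame $(E_1,E_2,E_3):=(e_z,e_r,e_\vartheta)$. We always assume that $\Gamma_2$ contains a flat piece: for some $\rho>0$, the cylinder $Q:=\{|z|<\rho,\ r<\rho\}$ satisfies
\[
\Omega\cap Q=Q\cap\{z>0\},\qquad \Gamma\cap Q\subset\Gamma_2.
\]
The $L^2$ inner product and norm in space are $(\cdot,\cdot)$ and $\|\cdot\|_0$. On a given time interval, we abbreviate Bochner spaces as $L^q(X)$ and put
\[
\|u\|_E:=\max\{\|u\|_{L^\infty(L^2)},\|\nabla u\|_{L^2(L^2)}\}.
\]
Let $H$ be the space of $\Phi\in H^1(\Omega)^3$ with $\Phi=0$ on $\Gamma_1$ and, in the case (\ref{bcP}), $\Phi\times n=0$ on $\Gamma_2$. Its norm is $\|\nabla\Phi\|_0$. Let $V:=\{\Phi\in H\mid\dvg\Phi=0\}$, and let $V_0$ be the closure of $V$ in $L^2(\Omega)^3$.

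The half-plane is $\Pi:=\{\xi=(x,y)\mid x>0\}$. We put $D_R:=\Pi\cap\{|\xi|<R\}$, and $[\varphi]_R$ is the mean of $\varphi$ over $D_R$. For $v:\Pi\to\R^3$ we write $v':=(v_1,v_2)$. We define
\[
\cV_0:=\{v\in L^2(\Pi)^3\mid\dvg v'=0\},\qquad \cV:=\cV_0\cap H^1(\Pi)^3,
\]
where in the case (\ref{bcP}) we add the condition $v_2=v_3=0$ on $\partial\Pi$ to the definition of $\cV$. The space $\cV$ carries the $H^1$ norm. Its elements that are smooth on $\overline\Pi$ and have bounded support form the subspace $\cC$.

With the convention $\sigma:=0$ in the case (\ref{bcP}), we set
\begin{align*}
b_\Omega(u,\Phi)&:=\int_\Omega((u\cdot\nabla)u)\cdot\Phi-\int_{\Gamma_2}\sigma(u\cdot n)\,u\cdot\Phi,\\
b(v,\varphi)&:=\int_\Pi((v'\cdot\nabla)v)\cdot\varphi-\int_{\partial\Pi}\sigma(-v_1)\,v\cdot\varphi.
\end{align*}

\subsection{Preliminary results}

For $v\in H^1(\Pi)$, we use Ladyzhenskaya's inequality and two trace inequalities:
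\begin{align}\label{lady}\begin{gathered}
\|v\|_{L^4}^2\le C\|v\|_0\|\nabla v\|_0,\\
\|v\|_{L^2(\partial\Pi)}^2\le 2\|v\|_0\|\nabla v\|_0,\qquad
\|v\|_{L^3(\partial\Pi)}^3\le C\|v\|_0\|\nabla v\|_0^2.
\end{gathered}\end{align}
The trace inequalities follow by integrating $\partial_x|v|^2$ and $\partial_x|v|^3$. By the Sobolev--Poincar\'e inequality and scaling, and by comparing the means over dyadic half-discs, we have for $R\ge1$
\begin{align}\label{means}\begin{aligned}
\|\varphi-[\varphi]_R\|_{L^6(D_R)}&\le CR^{1/3}\|\nabla\varphi\|_{L^2(D_R)},\\
|[\varphi]_R-[\varphi]_1|&\le C\log(2R)\|\nabla\varphi\|_{L^2(D_R)}.
\end{aligned}\end{align}
The next two lemmas are standard.

\begin{Lem}\label{lem_compact}
Let $O$ be a bounded Lipschitz domain and let $(u^k)$ be bounded in $L^\infty(0,S;L^2(O))\cap L^2(0,S;H^1(O))$. Suppose that $u^k(t)\rightharpoonup u(t)$ in $L^2(O)$ for a.e.\ $t$. Then $u^k\to u$ weakly in $L^2(H^1(O))$ and strongly in $L^2(L^2(O))$ and $L^2(L^2(\partial O))$.
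\end{Lem}

\begin{Lem}\label{lem_dense}
The space $\cC$ is dense in $\cV$ and in $\cV_0$.
\end{Lem}

\subsection{Weak formulations}

Let $u_0\in V_0$, $f\in L^2(0,T;H^*)$, and $0<S\le T$. A \emph{weak solution on $(0,S)$} is a function $u\in L^\infty(0,S;V_0)\cap L^2(0,S;V)$ such that, for every $\Phi\in V$ and a.e.\ $t\in(0,S)$,
\begin{align}\tag{NS}\label{NS}
(u(t),\Phi)+\int_0^t\{(\nabla u,\nabla\Phi)+b_\Omega(u,\Phi)\}\,ds
=(u_0,\Phi)+\int_0^t\langle f,\Phi\rangle\,ds.
\end{align}
This is the usual formulation of (\ref{original}) with (\ref{bcT}) or (\ref{bcP}). In the latter case, note that $\frac{\partial u}{\partial n}\cdot n=0$ on a planar boundary on which $u\times n=0$ and $\dvg u=0$.

The reduced problem in the half-plane is as follows. Given $\nu>0$, $v_0\in\cV_0$, and $g\in L^2(\cV^*)$, find $v\in L^\infty(0,S;\cV_0)\cap L^2(0,S;\cV)$ such that, for every $\varphi\in\cV$ and a.e.\ $t$,
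\begin{align}\tag{HP}\label{HP}
(v(t),\varphi)+\int_0^t\{\nu(\nabla v,\nabla\varphi)+b(v,\varphi)\}\,ds
=(v_0,\varphi)+\int_0^t\langle g,\varphi\rangle\,ds.
\end{align}
We take $\nu=1$ unless stated otherwise. If $\langle g,\varphi\rangle=(F,\nabla\varphi)$ with $F\in L^2(L^2(\Pi)^{3\times2})$, we say that $v$ is a solution \emph{with stress $F$}.

\begin{Lem}\label{lem_unique}
Problem (\ref{HP}) has at most one solution.
\end{Lem}

\begin{Lem}\label{lem_perturb}
For $K,S>0$ there exist $\eps_0,C>0$, depending only on $K,S,\alpha,\beta$, with the following property. Let $\tilde v$ solve (\ref{HP}) on $(0,S)$ with data $(v_0,\tilde g)$, and let $|\tilde v|\le K$. If $\|g-\tilde g\|_{L^2(\cV^*)}\le\eps_0$, then (\ref{HP}) has a solution $v$ on $(0,S)$ with data $(v_0,g)$, and
\[
\|v-\tilde v\|_E\le C\|g-\tilde g\|_{L^2(\cV^*)}.
\]
\end{Lem}

\begin{Rem}\label{rem_scaling}
(i) The equations for $v'$ do not contain $v_3$, and the equation for $v_3$ is linear in $v_3$. Hence, we obtain a new solution by multiplying $v_3$, its initial value, and the third row of $F$ by the same constant $W$.

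(ii) Let $v$ be a solution with viscosity $\nu$ and stress $F$. Since $\sigma$ is positively homogeneous, $\nu^{-1}v(\cdot,t/\nu)$ is a solution with viscosity $1$ and stress $\nu^{-2}F(\cdot,t/\nu)$. The $L^2(L^2)$ norm of this stress is $\nu^{-3/2}\|F\|_{L^2(L^2)}$.
\end{Rem}

\subsection{Main theorems for existence and nonexistence}

In this subsection we assume:

\begin{Hyp}\label{hyp_sym}
The sets $\Omega$, $\Gamma_1$, and $\Gamma_2$ are invariant under rotations about the $z$-axis.
\end{Hyp}

The basic example is the pipe $\{0<z<L,\ r<1\}$ with one or both ends open. Rotations act on vector fields and, by duality, on $H^*$. Invariant fields and forces are called \emph{axisymmetric}; swirl is allowed. The axisymmetric elements of $V_0$ and of $L^2(0,T;H^*)$ form Hilbert spaces, denoted by $\mathcal X$ and $\mathcal Y$, respectively. A property is \emph{generic} if it holds on a countable intersection of dense open sets. In particular, it then holds for some data of arbitrarily small norm.

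\begin{Th}[Do-nothing condition]\label{thm_dn}
Impose (\ref{bcT}) with $\alpha=\beta=0$, and fix $f\in\mathcal Y$, for instance $f=0$. For generic $u_0\in\mathcal X$, there is no axisymmetric weak solution on $(0,S)$ for any $S>0$.
\end{Th}

\begin{Th}[Sharp threshold]\label{thm_threshold}
Impose (\ref{bcT}), and fix $u_0\in\mathcal X$, for instance $u_0=0$.

(i) If $\alpha\ge\frac12\ge\beta$, then there is an axisymmetric weak solution on $(0,T)$ for every $f\in\mathcal Y$.

(ii) If $\alpha<\frac12$ or $\beta>\frac12$, then for generic $f\in\mathcal Y$ there is no axisymmetric weak solution on $(0,S)$ for any $S>0$.
\end{Th}

Part (i) is essentially known \cite{BF,BM} and is included for completeness.

\begin{Th}[Static pressure condition]\label{thm_static}
Impose (\ref{bcP}), and fix $u_0\in\mathcal X$, for instance $u_0=0$. For generic $f\in\mathcal Y$, there is no axisymmetric weak solution on $(0,S)$ for any $S>0$.
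\end{Th}

\begin{Cor}\label{cor_ill}
For the generic data in Theorems \ref{thm_dn}, \ref{thm_threshold} (ii), and \ref{thm_static}, and for every $S\in(0,T]$, the set of all weak solutions on $(0,S)$ is either empty or uncountable.
\end{Cor}

Indeed, a weak solution cannot be axisymmetric, so only finitely many rotations fix it, and all of its rotated copies are solutions.

\begin{Rem}
The data $u_0=0$, $f\in L^2(H^*)$ are covered by the stability and existence theorems of \cite{Matsui} for the total pressure. Theorem \ref{thm_static} shows that this route is closed for the static pressure. No approximation scheme that preserves axisymmetry can be bounded in $\|\cdot\|_E$ for all such data and have weak solutions as its weak limit points.
\end{Rem}

\subsection{Main result for energy bounds without symmetry}

Here we drop Hypothesis \ref{hyp_sym}. Under (\ref{stable}), every Lipschitz continuous solution satisfies
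\begin{align}\label{apriori}
\|u\|_E^2\le\|u_0\|_0^2+\|f\|_{L^2(H^*)}^2.
\end{align}
Otherwise the energy is not bounded on any ball of data, however small.

\begin{Th}\label{thm_general}
Impose (\ref{bcT}) with $\alpha<\frac12$ or $\beta>\frac12$. For every $M>0$, there exist $t_*\le\min\{T,1/M\}$ and a solution $u$ of (\ref{NS}), Lipschitz continuous on $\overline\Omega\times[0,t_*]$, such that
\[
\|u_0\|_0+\|f\|_{L^2(0,t_*;H^*)}\le\frac1M,\qquad \|u(t_*)\|_0\ge M.
\]
\end{Th}

\section{Proofs}\label{sec_proofs}

The nonexistence theorems follow from the next proposition, which is proved in Sections \ref{sec_dn}--\ref{sec_static}.

\begin{Prop}\label{prop_amp}
In each of the following cases and for every $M>0$, there is a solution $v$ of (\ref{HP}) on some finite time interval, with initial value $v_0$ and stress $F$, such that
\begin{align}\label{amp}
\|v\|_{L^\infty(L^2)}\ge M\big(1+\|v_0\|_0+\|F\|_{L^2(L^2)}\big).
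\end{align}

(a) Condition (\ref{bcT}) with $\alpha=\beta=0$. Here we can take $F=0$.

(b) Condition (\ref{bcT}) with $\alpha<\frac12$ or $\beta>\frac12$. Here we can take $v_0=0$.

(c) Condition (\ref{bcP}). Here we can take $v_0=0$.
\end{Prop}

\subsection{Compactness and existence}

For $N\in\mathbb N$, let $\cA_N\subset\mathcal X\times\mathcal Y$ be the set of data that have an axisymmetric weak solution on $(0,T/N)$ with $\|u\|_E\le N$.

\begin{Lem}\label{lem_closed}
The set $\cA_N$ is closed.
\end{Lem}

\begin{proof}
Let data in $\cA_N$ converge, and let $u^k$ be corresponding solutions. The embedding $H\subset L^6(\Omega)^3$, the trace embedding into $L^4(\Gamma)^3$, and the inequality $\|u\|^2_{L^2(\Gamma)}\le C\|u\|_0\|\nabla u\|_0$ give
\[
|b_\Omega(u,\Phi)|\le C\|u\|_0^{1/2}\|\nabla u\|_0^{3/2}\|\nabla\Phi\|_0.
\]
By (\ref{NS}), the functions $(u^k(\cdot),\Phi)$ are bounded in $W^{1,4/3}(0,T/N)$ for each $\Phi\in V$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence satisfies $u^k(t)\rightharpoonup u(t)$ in $V_0$ for a.e.\ $t$. By Lemma \ref{lem_compact} and interpolation, $u^k\to u$ weakly in $L^2(V)$ and strongly in $L^2(L^3(\Omega))$ and $L^2(L^2(\Gamma))$. The traces are also bounded in $L^2(L^4(\Gamma))$. Hence, we can pass to the limit in (\ref{NS}). The limit is axisymmetric and $\|u\|_E\le N$.
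\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold} (i)]
By (\ref{stable}), we have $b_\Omega(u,u)=\int_{\Gamma_2}(\frac12u\cdot n-\sigma(u\cdot n))|u|^2\ge0$ for $u\in V$. Thus Galerkin approximations in the axisymmetric part of $V$ exist on $(0,T)$ and satisfy (\ref{apriori}). As in the previous proof, a subsequence converges to an axisymmetric $u$ that satisfies (\ref{NS}) for all axisymmetric $\Phi\in V$. Since $u$, $u_0$, and $f$ are axisymmetric, no term of (\ref{NS}) changes when an arbitrary $\Phi\in V$ is replaced by its average over all rotations. Therefore, $u$ is a weak solution.
\end{proof}

\subsection{Reduction to the half-plane}\label{sec_ring}

For $0<Z<\rho/2$ and $\delta>0$, we put
\[
x:=\frac z\delta,\qquad y:=\frac{r-Z}\delta,\qquad s:=\frac t{\delta^2},\qquad
\lambda:=\frac\delta Z,\qquad j:=\frac rZ=1+\lambda y.
\]
After integration in $\vartheta$, the volume element is $2\pi Z\delta^2j\,dx\,dy$. We write an axisymmetric field as $u=\delta^{-1}\sum_i\bar u_i(x,y)E_i$. If $\dvg u=0$, then $\dvg(j\bar u')=0$. Conversely, we lift a field $\varphi$ on $D_{1/(2\lambda)}$ to
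\[
\cL\varphi:=\frac1{\delta j}\sum_{i=1}^3\varphi_i(x,y)E_i.
\]
For $\varphi\in\cC$ and small $\delta$, we have $\cL\varphi\in V$ and $\|\cL\varphi\|_0^2=2\pi Z\int_\Pi|\varphi|^2/j$. The cylindrical forms of $\nabla u$ and $(u\cdot\nabla)u$ give
\begin{align}\label{ring}\begin{aligned}
(u,\cL\varphi)&=2\pi Z\,(\bar u,\varphi),\\
\delta^2\{(\nabla u,\nabla\cL\varphi)+b_\Omega(u,\cL\varphi)\}
&=2\pi Z\{(\nabla\bar u,\nabla\varphi)+b(\bar u,\varphi)+\mathcal E(\bar u,\varphi)\},
\end{aligned}\end{align}
where the curvature terms are
\[
\mathcal E(\bar u,\varphi):=\int_\Pi\frac\lambda j\big(\bar u_2\bar u_3\varphi_3-\bar u_3^2\varphi_2-\partial_y\bar u\cdot\varphi\big)
+\int_\Pi\frac{\lambda^2}{j^2}(\bar u_2\varphi_2+\bar u_3\varphi_3).
\]
These identities do not use $\dvg\varphi'=0$. They hold whenever $\bar u$ or $\varphi$ vanishes outside $D_{1/(2\lambda)}$.

\begin{proof}[Proof of Theorems \ref{thm_dn}, \ref{thm_threshold} (ii), and \ref{thm_static}]
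Data that have an axisymmetric weak solution on some interval lie in $\bigcup_N\cA_N$. In each theorem one component of the data is fixed. By Lemma \ref{lem_closed}, it suffices to show that the corresponding slice of $\cA_N$ has empty interior. Suppose, on the contrary, that it contains a ball of radius $\eta$ about $(u_0,f)$.

\emph{Step 1: perturbation of the data.}
Take $v$ from the corresponding case of Proposition \ref{prop_amp}, defined on $(0,S)$, and define $Z$ by
\begin{align}\label{defZ}
\sqrt{2\pi Z}\,\|v\|_{L^\infty(L^2)}=2N.
\end{align}
By (\ref{amp}), $\sqrt{2\pi Z}(1+\|v_0\|_0+\|F\|_{L^2(L^2)})\le2N/M$. We fix $M$ so large that $2N/M<\eta$ and $Z<\rho/2$.

Choose $v_0^k\in\cC$ with $v_0^k\to v_0$ in $L^2$, where $v^k_0:=0$ if $v_0=0$. Choose $\delta=\delta_k\to0$ so that $v_0^k$ vanishes outside $D^k:=D_{\delta_k^{-1/2}}$. Then $j\to1$ uniformly on $D^k$. Let $F^k:=F$ on $D^k\times(0,S)$ and $F^k:=0$ elsewhere. For $\Phi=\sum_i\Phi_iE_i\in H$, define
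\[
\langle f^k(t),\Phi\rangle:=\frac1{\delta^2}\int_\Omega\sum_{i=1}^3\big(F^k_{i1}(x,y,s)\,\partial_z\Phi_i+F^k_{i2}(x,y,s)\,\partial_r\Phi_i\big).
\]
Then $f^k\in\mathcal Y$ and $\|f^k\|_{L^2(H^*)}^2\le2\pi Z\int_0^S\!\int_\Pi j|F^k|^2$. Thus $\|\cL v_0^k\|_0+\|f^k\|_{L^2(H^*)}<\eta$ for large $k$. Since $F=0$ in case (a) and $v_0=0$ in cases (b) and (c), the data $(u_0+\cL v^k_0,f+f^k)$ lie in the same slice. Hence, they have an axisymmetric weak solution $u^k$ on $(0,T/N)$ with $\|u^k\|_E\le N$.

\emph{Step 2: the rescaled equation.}
For large $k$ we have $\delta^2S\le T/N$. Let $v^k(s):=\bar u^k(\delta^2s)$ on $D^k\times(0,S)$, extended by zero to $\Pi$. Then
\begin{align}\label{bounds}
\limsup_{k\to\infty}\sqrt{2\pi Z}\,\max\big\{\|v^k\|_{L^\infty(L^2)},\|\nabla v^k\|_{L^2(L^2(D^k))}\big\}\le N.
\end{align}
Fix $\varphi\in\cC$. By (\ref{NS}) with $\Phi=\cL\varphi$ and by (\ref{ring}), we have for large $k$ and a.e.\ $s$
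\begin{align}\label{rescaled}\begin{aligned}
&(v^k(s),\varphi)+\int_0^s\{(\nabla v^k,\nabla\varphi)+b(v^k,\varphi)+\mathcal E(v^k,\varphi)\}\\
&\quad=(v_0^k/j,\varphi)+\int_0^s(jF^k,\nabla(\varphi/j))
+\frac1{2\pi Z}\Big\{(u_0,\cL\varphi)+\int_0^{\delta^2s}\langle f,\cL\varphi\rangle\,dt\Big\}.
\end{aligned}\end{align}
The fields $\cL\varphi$ are bounded in $L^2$ and the measure of their supports tends to zero, so $(u_0,\cL\varphi)\to0$. Since $\|\nabla\cL\varphi\|_0\le C/\delta$, the last integral is bounded by $C\|f\|_{L^2(0,\delta^2S;H^*)}\to0$. Therefore, the right-hand side of (\ref{rescaled}) converges uniformly to $(v_0,\varphi)+\int_0^s(F,\nabla\varphi)$.

\emph{Step 3: the limit.}
By (\ref{bounds}) and the $L^2$ trace inequality, the integrand on the left of (\ref{rescaled}) is bounded in $L^2(0,S)$, and $\mathcal E(v^k,\varphi)\to0$ in $L^2(0,S)$. Take a countable subset of $\cC$ that is dense in $\cV_0$. Along a subsequence, $(v^k(s),\varphi)$ converges for all $\varphi$ in this subset and a.e.\ $s$. Every weak limit point of $v^k(s)$ in $L^2(\Pi)^3$ lies in $\cV_0$, because $\dvg(j(v^k)')=0$ in $D^k$. Thus the limit point is unique, and $v^k(s)\rightharpoonup v^\infty(s)$ for a.e.\ $s$.

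We apply Lemma \ref{lem_compact} on each $D_R$ and use (\ref{bounds}). This shows that $v^\infty\in L^\infty(\cV_0)\cap L^2(\cV)$ and that $v^\infty$ satisfies (\ref{HP}) for all $\varphi\in\cC$, with initial value $v_0$ and stress $F$. By Lemma \ref{lem_dense}, it does so for all $\varphi\in\cV$. By Lemma \ref{lem_unique}, $v^\infty=v$. Now (\ref{bounds}) yields $\sqrt{2\pi Z}\|v\|_{L^\infty(L^2)}\le N$, which contradicts (\ref{defZ}).
\end{proof}

\subsection{The do-nothing condition}\label{sec_dn}

Under this condition, entering fluid copies the swirl that it finds at the boundary. We exploit this with a long and wide jet.

\begin{proof}[Proof of Proposition \ref{prop_amp} (a)]
The function $xt^{-3/2}e^{-(x-t)^2/(4t)}$ is the product of $e^{x/2-t/4}$ and a solution of the heat equation. Hence, it is annihilated by $\partial_t+\partial_x-\partial_x^2$. It follows that
\[
\omega(x,t):=\int_x^\infty x't^{-3/2}e^{-(x'-t)^2/(4t)}\,dx'\qquad(x\ge0,\ t\ge1)
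\]
satisfies $\partial_t\omega+\partial_x\omega=\partial_x^2\omega$ and $\partial_x\omega(0,t)=0$. For $x\le t$ we have $\omega(x,t)\ge\omega(t,t)\ge\sqrt\pi$, so that $\|\omega(t)\|_0^2\ge\pi t$. Fix $S$ with $\|\omega(1+S)\|_0\ge3M\|\omega(1)\|_0$.

Take $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and $\zeta\in C_0^\infty(-1,1)$ with $\|\zeta\|_0=1$. For $\Lambda\ge1$, define
\[
\psi:=y\,\chi(y/\Lambda)\,\chi(x/\Lambda^2),\qquad c:=(\partial_y\psi,-\partial_x\psi),\qquad
w:=\Lambda^{-1/2}\zeta(y/\Lambda)\,\omega(x,1+t).
\]
The field $\tilde v:=(c,w)$ is bounded on $\Pi\times(0,S)$ uniformly in $\Lambda$, and $\partial_x\tilde v=0$ on $\partial\Pi$. Therefore, it solves (\ref{HP}) with the force
\[
\tilde g=\big((c\cdot\nabla)c-\Delta c,\ (c-e_1)\cdot\nabla w-\partial_y^2w\big).
\]
We have $c_1=O(1)$ and $c_2=O(\Lambda^{-1})$. Each derivative of $c$ in $x$ gains a factor $\Lambda^{-2}$, and each derivative in $y$ gains $\Lambda^{-1}$. Thus $(c\cdot\nabla)c-\Delta c=O(\Lambda^{-2})$ on a support of area $O(\Lambda^3)$, and its $L^2$ norm is $O(\Lambda^{-1/2})$. The term $(c-e_1)\cdot\nabla w$ vanishes for $x\le\Lambda^2$, and $\|\partial_y^2w\|_0=O(\Lambda^{-2})$. Hence, $\tilde g\to0$ in $L^2(L^2)$ as $\Lambda\to\infty$.

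For large $\Lambda$, Lemma \ref{lem_perturb} gives a solution $v$ with zero force, $v_0=\tilde v(0)$, and
\[
\|v_3\|_{L^\infty(L^2)}\ge2M\|\omega(1)\|_0=2M\|w(0)\|_0.
\]
By Remark \ref{rem_scaling} (i), $(v',Wv_3)$ is also a solution with zero force. It satisfies (\ref{amp}) for large $W$.
\end{proof}

\subsection{The threshold $1/2$}\label{sec_threshold}

The value $1/2$ arises as follows. Consider a layer of thickness $X$ along the boundary in which the swirl is kept well mixed, with value $A$. Under inflow, the boundary condition gives $d(XA)=(1-\alpha)A\,dX$. Thus $A$ is proportional to $X^{-\alpha}$, and the energy $XA^2$ is proportional to $X^{1-2\alpha}$. Outflow is similar. By Remark \ref{rem_scaling} (i), the size of the planar flow that does the mixing is irrelevant.

\begin{Lem}\label{lem_scalar}
Let $\alpha<\frac12$ or $\beta>\frac12$, and let $M>0$. There exist $S>0$, a half-disc $D$, a smooth divergence-free planar field $c$ and a Lipschitz function $w$ on $\overline\Pi\times[0,S]$, and $G\in L^2(L^2(\Pi)^2)$, all vanishing outside $\overline D$, such that
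\begin{align}\label{scalar}
(\partial_tw+c\cdot\nabla w,\phi)+(\nabla w,\nabla\phi)-\int_{\partial\Pi}\sigma(-c_1)w\phi=(G,\nabla\phi)
\end{align}
for all $\phi\in H^1(\Pi)$ and a.e.\ $t$, and
\[
\|w(S)\|_0>M\big(\|w(0)\|_0+\|G\|_{L^2(L^2)}\big).
\]
Moreover, $c(0)=0$, and $w(0)=\partial_yw^*$ for some $w^*\in L^2(\Pi)$.
\end{Lem}

\begin{proof}
We work on $[0,1]$ and solve (\ref{scalar}) with $\kappa(\nabla w,\nabla\phi)$ in place of $(\nabla w,\nabla\phi)$, where $\kappa>0$ is small. The functions $w(t/\kappa)$, $\kappa^{-1}c(t/\kappa)$, and $\kappa^{-1}G(t/\kappa)$ then satisfy (\ref{scalar}) on $[0,\kappa]$. So the inequality to be proved is
\begin{align}\label{goal}
\|w(1)\|_0>M\big(\|w(0)\|_0+\kappa^{-1/2}\|G\|_{L^2(L^2)}\big).
\end{align}

\emph{Step 1: the layer.}
If $\alpha<\frac12$, put $\gamma:=\alpha$ (inflow case). Otherwise put $\gamma:=\beta$ (outflow case). Fix $X_1\ge2$ with $4|\gamma|\le|1-2\gamma|(X_1-1)$, and let $X_2>X_1$. Let $A$ solve
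\[
(X-A)\frac{dA}{dX}=-\gamma A\qquad\mbox{on }[X_1,X_2],
\]
with $A(X_1)>0$ so small that $0<A\le1$ on this interval. Then
\begin{align}\label{growth}
\Big|\frac{d\log(XA^2)}{d\log X}-(1-2\gamma)\Big|=\frac{2|\gamma|A}{X-A}\le\frac{|1-2\gamma|}2.
\end{align}
Let $X(t)$, $t\in[0,1]$, be smooth and monotone with $\dot X(0)=0$. In the inflow case it goes from $X_1$ to $X_2$, and in the outflow case from $X_2$ to $X_1$. In both cases $\sigma(-\dot X)=-\gamma\dot X$. We write $A(t)$ for $A(X(t))$. With a nonzero $\zeta\in C_0^\infty(-1,1)$, we put
\[
\bar w(x,y,t):=\zeta'(y)\min\{A(t),(X(t)-x)_+\}.
\]
Then $\|\bar w\|_0^2/\|\zeta'\|_0^2$ lies between $XA^2/2$ and $XA^2$. By (\ref{growth}),
\[
\|\bar w(1)\|_0^2\ge\tfrac12(X_2/X_1)^{|1-2\gamma|/2}\|\bar w(0)\|_0^2.
\]
We fix $X_2$ so that $\|\bar w(1)\|_0\ge2M\|\bar w(0)\|_0$.

Let $c_0$ be a smooth divergence-free field with bounded support that equals $e_1$ on $[0,X_2]\times[-1,1]$, and let $\bar c:=\dot Xc_0$. The function $\partial_t\bar w+\bar c\cdot\nabla\bar w$ equals $\zeta'\dot A$ for $x<X-A$ and vanishes elsewhere. Since $\gamma\dot XA=-(X-A)\dot A$, we obtain
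\begin{align}\label{flux}\begin{aligned}
&(\partial_t\bar w+\bar c\cdot\nabla\bar w,\phi)-\int_{\partial\Pi}\sigma(-\bar c_1)\bar w\phi\\
&\qquad=\int_\R\zeta'\dot A\int_0^{X-A}\big(\phi(x,y)-\phi(0,y)\big)\,dx\,dy=(J,\partial_x\phi),
\end{aligned}\end{align}
where $J:=\zeta'(y)\dot A\,(X-A-x)_+$.

\emph{Step 2: mixing.}
We cancel $J$ by the product of a large oscillating velocity and a small oscillating scalar (cf.\ \cite{MS}). Let
\[
O:=\{(x,y,t)\mid0<x<X(t)-A(t),\ |y|<1,\ 0<t<1\}.
\]
Choose $J_1\in C_0^\infty(O)$ with $\|J-J_1\|_{L^2(L^2)}\le\kappa$, and $\theta\in C_0^\infty(O)$ with $\theta=1$ near the support of $J_1$. For large $m$, define
\[
\tilde w:=m^{-5/2}\partial_y(\theta\sin my),\qquad
\psi:=2m^{1/2}J_1\sin my,\qquad \tilde c:=(\partial_y\psi,-\partial_x\psi),
\]
and put $w:=\bar w+\tilde w$ and $c:=\bar c+\tilde c$. The corrections vanish near $\partial\Pi$ and near $t=0,1$.

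We write $\simeq$ for equality up to a term $(G_m,\nabla\phi)$, where $G_m$ is supported in $O$ and $\sup|G_m|\to0$ as $m\to\infty$. For $P\in C_0^\infty(O)$, integration by parts gives
\begin{align}\label{osc}
\int_\Pi Pe^{imy}\,\partial_x\phi=\frac1{im}\int_\Pi e^{imy}(\partial_xP\,\partial_y\phi-\partial_yP\,\partial_x\phi).
\end{align}
The corrections add three terms to the equation. First, $\partial_t\tilde w+\dot X\partial_x\tilde w$ is the $y$-derivative of a function of size $O(m^{-5/2})$, and $\nabla\tilde w=O(m^{-1/2})$. Hence,
\[
(\partial_t\tilde w+\bar c\cdot\nabla\tilde w,\phi)+\kappa(\nabla\tilde w,\nabla\phi)\simeq0.
\]
Second, $\bar w=A\zeta'$ in $O$. By (\ref{osc}),
\[
(\tilde c\cdot\nabla\bar w,\phi)=(\psi A\zeta'',\partial_x\phi)=2m^{1/2}(J_1A\zeta''\sin my,\partial_x\phi)\simeq0.
\]
Third, $\tilde w\tilde c=J_1(1+\cos2my)e_1+O(m^{-1})$. By (\ref{osc}) with $2m$ in place of $m$,
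\[
(\tilde c\cdot\nabla\tilde w,\phi)=-(\tilde w\tilde c,\nabla\phi)\simeq-(J_1,\partial_x\phi).
\]
Together with (\ref{flux}), this shows that the equation holds with $G=\kappa\nabla\bar w+(J-J_1)e_1+G_m$. For large $m$,
\[
\kappa^{-1/2}\|G\|_{L^2(L^2)}\le\kappa^{1/2}\big(\|\nabla\bar w\|_{L^2(L^2)}+2\big).
\]
Since $\bar w$ does not depend on $\kappa$, we obtain (\ref{goal}) by choosing first $\kappa$ small and then $m$ large. The last two assertions follow from $\dot X(0)=0$ and the form of $\bar w(0)$.
\end{proof}

The force that drives $c$ is the functional
\begin{align}\label{ell}
\ell(\varphi'):=(\partial_tc+(c\cdot\nabla)c,\varphi')+(\nabla c,\nabla\varphi')-\int_{\partial\Pi}\sigma(-c_1)\,c\cdot\varphi'.
\end{align}
It satisfies $|\ell(\varphi')|\le C\|\varphi'\|_{H^1(D)}$ for all $\varphi'\in H^1(D)^2$, uniformly in time.

\begin{proof}[Proof of Proposition \ref{prop_amp} (b)]
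We apply Lemma \ref{lem_scalar} with $6M$ in place of $M$. To start from rest, we extend the functions to $[-t_0,0)$ by
\[
c:=0,\qquad w(t):=\Big(1+\frac t{t_0}\Big)e^{|t|\Delta}w(0),\qquad
G:=2\nabla w-\frac1{t_0}\big(e^{|t|\Delta}w^*\big)e_2,
\]
where $e^{t\Delta}$ is the Neumann heat semigroup on $\Pi$. Then $w$ is bounded and (\ref{scalar}) still holds. For large $t_0$,
\[
\|G\|_{L^2(-t_0,0;L^2)}\le\sqrt2\,\|w(0)\|_0+t_0^{-1/2}\|w^*\|_0\le2\|w(0)\|_0.
\]
Thus $\|w(S)\|_0>3M\|G\|_{L^2(-t_0,S;L^2)}$. The bounded field $\tilde v:=(c,w)$ solves (\ref{HP}) on $(-t_0,S)$ with zero initial value and the force $\ell(\varphi')+(G,\nabla\varphi_3)$.

It remains to replace $\ell$ by a force given by a stress. For $D_\Lambda\supset D$, put $\ell_\Lambda(\varphi'):=\ell(\varphi'-[\varphi']_\Lambda)$. By Poincar\'e's inequality and the Riesz theorem, $\ell_\Lambda(\varphi')=(F',\nabla\varphi')$ for some $F'\in L^2(L^2)$. Furthermore,
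\[
|\ell_\Lambda(\varphi')-\ell(\varphi')|\le C|[\varphi']_\Lambda|\le C\Lambda^{-1}\|\varphi'\|_0.
\]
For large $\Lambda$, Lemma \ref{lem_perturb} gives a solution $v$ with $v_0=0$ and stress $(F',G)$ such that $\|v_3\|_{L^\infty(L^2)}>2M\|G\|_{L^2(L^2)}$. Then $(v',Wv_3)$, whose stress is $(F',WG)$, satisfies (\ref{amp}) for large $W$.
\end{proof}

\subsection{The static pressure condition}\label{sec_static}

Under (\ref{bcP}) the swirl vanishes on the boundary and gains no energy. We use a thin planar jet instead. Its pressure is almost zero, so (\ref{bcP}) does not slow it down. In this subsection $v_3=0$, and we identify $v$ with $v'$.

\begin{proof}[Proof of Proposition \ref{prop_amp} (c)]
We work on the time interval $[-1,S]$ with $0<S<1$, and $\eps>0$ is small. Constants $C$ may depend on $S$ but not on $\eps$. Constants $C_0$ depend on neither.

\emph{Step 1: the profile.}
For a function $a(Y,t)$, put
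\[
\mathcal R:=\partial_ta-a^2+\Big(\int_0^Ya\,dY'\Big)\partial_Ya.
\]
For $0\le t\le S$, let $\tau:=1-t$ and $\varsigma:=\sqrt\tau\,Y$, and define (cf.\ \cite{CGIM})
\[
a:=\tau^{-1}\cos^2(\varsigma/2)\quad\mbox{for }|\varsigma|\le\pi,\qquad a:=0\quad\mbox{otherwise}.
\]
Then $\mathcal R=0$. Indeed, for $|\varsigma|<\pi$,
\[
\tau^2(\partial_ta-a^2)=\tfrac14\sin\varsigma\,(\varsigma+\sin\varsigma)=-\tau^2\Big(\int_0^Ya\,dY'\Big)\partial_Ya.
\]

Next, we connect $a_0:=a(\cdot,0)$ to zero. We have $\int a_0=\pi$ and $\int a_0^2=\frac34\pi$. Take an even $a_1\in C_0^\infty(\{|Y|>\pi\})$ with $\int a_1=0$ and $\int a_1^2=\frac34\pi$. For $-1\le t\le0$, let $a:=q_0(t)a_0+q_1(t)a_1$, where
\[
q_1(t):=q_*\sin\pi t,\qquad \dot q_0=\tfrac32(q_0^2+q_1^2),\qquad q_0(-1)=0.
\]
By continuous dependence, we can choose the constant $q_*$ so that $q_0(0)=1$. The resulting function $a$ is Lipschitz on $\R\times[-1,S]$, even and compactly supported in $Y$, and zero at $t=-1$. For a.e.\ $t\in(-1,S)$,
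\begin{align}\label{momentum}
\int_\R\mathcal R\,dY=\frac d{dt}\int_\R a\,dY-2\int_\R a^2\,dY=0.
\end{align}
Hence, $\mathcal K:=\int_{-\infty}^Y\mathcal R\,dY'$ is bounded, is compactly supported in $Y$, and vanishes for $t>0$. We define
\[
U_1:=(1-x)_+\,a(y/\eps,t),\qquad U_2:=-\int_0^y\partial_xU_1\,dy',\qquad
K:=\eps(1-x)_+\,\mathcal K(y/\eps,t).
\]
Then
\begin{align}\label{prandtl}
\partial_tU_1+U_1\partial_xU_1+U_2\partial_yU_1=\partial_yK,
\end{align}
and direct integration gives
\begin{align}\label{sizes}\begin{gathered}
\|U_1(S)\|_0=\tfrac12\sqrt{\pi\eps}\,(1-S)^{-5/4},\\
\|\partial_yU_1\|_{L^2(L^2)}\le C_0\eps^{-1/2}(1-S)^{-1/4},\qquad
\|K\|_{L^2(L^2)}\le C_0\eps^{3/2}.
\end{gathered}\end{align}

\emph{Step 2: projection.}
Let $\mathcal N:=\frac1{2\pi}\log|\xi|$. Given $U\in H^1(\Pi)$ with bounded support, we extend it evenly in $x$ and put
\[
\PP U:=Ue_1-\nabla\partial_x(\mathcal N*U).
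\]
This is the Leray projection of $Ue_1$ in $\R^2$. It lies in $H^1$ and its second component is odd in $x$, so $\PP U\in\cV$. Any planar $\varphi\in\cV$ extends to a divergence-free field on $\R^2$ with $\varphi_1$ even and $\varphi_2$ odd in $x$. Therefore, $(\PP U,\varphi)=(U,\varphi_1)$.

Write $\PP U_1=U_1e_1+h$. The extended function $U_1$ is supported in $\Sigma:=[-1,1]\times[-C\eps,C\eps]$, and $|U_1|+|\partial_xU_1|+\eps|\partial_yU_1|\le C$. We claim that
\begin{gather}
|h|\le C\eps|\log\eps|,\qquad \|\nabla h\|_{L^q}\le C\eps^{1/q}\quad(q=\tfrac65,2),\label{h1}\\
|h|+|\xi||\nabla h|\le C\eps|\xi|^{-2}\quad\mbox{for }|\xi|\ge2,\label{h2}\\
|\partial_xh|\le C\varrho(x),\qquad\varrho(x):=\sum_{i=-1}^1\log\Big(1+\frac\eps{|x-i|}\Big).\label{h3}
\end{gather}
Since $h=-\nabla\mathcal N*\partial_xU_1$, the first bound follows by integrating $|\xi-\xi'|^{-1}$ over $\Sigma$. The second is the Calder\'on--Zygmund inequality. For (\ref{h2}), we put all derivatives on $\mathcal N$ and use $\|U_1\|_{L^1}\le C\eps$. Finally, $\partial_x^2U_1$ is a measure with bounded density on the three segments $\{i\}\times[-C\eps,C\eps]$, $i=-1,0,1$. Integrating $|\xi-\xi'|^{-1}$ over these segments gives (\ref{h3}).

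The function $h_2$ is odd in $y$, and $\partial_yh_2=-\partial_xU_1-\partial_xh_1$. Hence, $h_2-U_2=-\int_0^y\partial_xh_1\,dy'$, and
\begin{align}\label{h4}
|(h_2-U_2)\partial_yU_1|+|U_1\partial_xh|\le C\varrho1_\Sigma,\qquad
\|\varrho1_\Sigma\|_{L^{6/5}}\le C\eps^{5/3}.
\end{align}

\emph{Step 3: the residual.}
Fix $\chi\in C_0^\infty(D_1)$, even in $y$, with $\int\chi=1$. The field $\PP\chi$ is smooth. It decays like $|\xi|^{-2}$ and its gradient decays like $|\xi|^{-3}$. We define $v:=\PP U_1+\mu(t)\PP\chi$, where $\mu$ solves the scalar Riccati equation
\[
\dot\mu=\int_{\partial\Pi}(v_1^2-U_1^2)\,dy,\qquad\mu(-1)=0.
\]
By (\ref{h1}) and (\ref{h2}), $|\dot\mu|\le C(\eps^2|\log\eps|^2+\mu^2)$. For small $\eps$, the solution therefore exists on $[-1,S]$, and $|\mu|+|\dot\mu|\le C\eps^2|\log\eps|^2$. Note that $v(-1)=0$. Let
\[
R:=(\partial_tU_1+\dot\mu\chi-\partial_yK)e_1+(v\cdot\nabla)v.
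\]
Then, for $\varphi\in\cV$,
\begin{align}\label{inviscid}
\frac d{dt}(v,\varphi)+b(v,\varphi)=(R,\varphi)-(K,\partial_y\varphi_1).
\end{align}
By (\ref{prandtl}), the part of $R$ that does not contain $\mu$ is
\[
\big(h_1\partial_xU_1+(h_2-U_2)\partial_yU_1\big)e_1+U_1\partial_xh+(h\cdot\nabla)h.
\]
We measure $R$ in $L^{6/5}$ with the weight $(1+|\xi|)^2$. The two middle terms are $O(\eps^{5/3})$ by (\ref{h4}). The first and last terms are $O(\eps^{11/6}|\log\eps|)$ by (\ref{h1}) and (\ref{h2}). Since $\|\nabla U_1\|_{L^{6/5}}\le C\eps^{-1/6}$, the terms containing $\mu$ or $\dot\mu$ are $O(\eps^{11/6}|\log\eps|^2)$. Altogether,
\[
\|(1+|\xi|)^2R\|_{L^{6/5}}\le C\eps^{5/3}.
\]

The integral of $R$ over $\Pi$ vanishes. Indeed, $R_2$ is odd in $y$. Moreover, $\int_\Pi\partial_tU_1=\int_{\partial\Pi}U_1^2$ by (\ref{momentum}), and $\int_\Pi v\cdot\nabla v_1=-\int_{\partial\Pi}v_1^2$. So $\int_\Pi R_1=0$ by the definition of $\mu$. Summing (\ref{means}) over dyadic annuli, we obtain
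\[
|(R,\varphi)|=|(R,\varphi-[\varphi]_1)|
\le C\eps^{5/3}\|(1+|\xi|)^{-2}(\varphi-[\varphi]_1)\|_{L^6}\le C\eps^{5/3}\|\nabla\varphi\|_0.
\]
By the Riesz theorem, $(R,\varphi)=(F^R,\nabla\varphi)$ with $\|F^R\|_{L^2(L^2)}\le C\eps^{5/3}$.

\emph{Step 4: choice of the parameters.}
Let $\nu:=\eps^2$. By (\ref{inviscid}), $v$ solves (\ref{HP}) with viscosity $\nu$ and stress $F:=\nu\nabla v+F^R-K\,e_1\otimes e_2$. By (\ref{sizes}), (\ref{h1}), and (\ref{h2}),
\begin{align*}
\nu+\nu^{-1/2}\|F\|_{L^2(L^2)}&\le C_0\eps^{1/2}(1-S)^{-1/4}+C\eps^{2/3},\\
\|v(S)\|_0&\ge\tfrac12\sqrt{\pi\eps}\,(1-S)^{-5/4}-C\eps|\log\eps|.
\end{align*}
We choose first $S$ close to $1$ and then $\eps$ small, so that $\|v(S)\|_0\ge M(\nu+\nu^{-1/2}\|F\|_{L^2(L^2)})$. After the rescaling of Remark \ref{rem_scaling} (ii), this is (\ref{amp}).
\end{proof}

\subsection{Domains without symmetry}

\begin{proof}[Proof of Theorem \ref{thm_general}]
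Take $c,w,G,S,D$ from Lemma \ref{lem_scalar} with $9M^2$ in place of $M$. For large $W$, define $Z$ and $\delta$ by
\[
\sqrt{\pi Z}\,W\|w(S)\|_0=M,\qquad\lambda=\delta/Z=W^{-2}.
\]
In this proof, $C$ does not depend on $W$. Put $t_*:=\delta^2S$ and $u(t):=\cL\big((c,Ww)(t/\delta^2)\big)$. As $W\to\infty$, both $Z$ and $t_*$ tend to zero. The field $u$ is Lipschitz, is supported in $Q$, and takes values in $V$. It solves (\ref{NS}) with the force
\[
\langle f,\Phi\rangle:=(\partial_tu,\Phi)+(\nabla u,\nabla\Phi)+b_\Omega(u,\Phi),\qquad\Phi\in H.
\]
Since $\frac12\le j\le\frac32$ on $D_{1/(2\lambda)}$, we have
\[
\|u(t_*)\|_0\ge M,\qquad\|u(0)\|_0\le2\sqrt{\pi Z}\,(W\|w(0)\|_0+C).
\]

To estimate $f$, let $\Phi\in H$ with $\|\nabla\Phi\|_0=1$. We replace $\Phi$ on $\Omega\cap Q$ by its average over rotations. This does not change $\langle f,\Phi\rangle$, and it does not increase the norms of $\nabla\Phi$ in $L^2(\Omega\cap Q)$ and of $\Phi$ in $L^6(\Omega\cap Q)$. Write the average as $\cL\varphi$ on the ring corresponding to $D_{1/(2\lambda)}$. This ring has volume comparable to $Z^3$, and so
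\[
\|\nabla(\varphi/j)\|_{L^2(D_{1/(2\lambda)})}\le\delta(\pi Z)^{-1/2},\qquad
|[\varphi/j]_{1/(2\lambda)}|\le C\delta Z^{-1/2}\|\Phi\|_{L^6}\le C\delta Z^{-1/2}.
\]
By (\ref{means}), we obtain for large $W$
\[
\|\varphi\|_{H^1(D)}\le C\delta Z^{-1/2}\log W,\qquad\|\nabla\varphi\|_{L^2(D)}\le2\delta Z^{-1/2}.
\]
We now use (\ref{ring}) with $\bar u=(c,Ww)/j$, together with (\ref{scalar}) and (\ref{ell}):
\[
\frac{\delta^2}{2\pi Z}\langle f,\Phi\rangle=\ell(\varphi')+W(G,\nabla\varphi_3)+O(\lambda W^2)\|\varphi\|_{H^1(D)}.
\]
Hence, $\|f\|_{L^2(H^*)}\le2\pi\sqrt Z\,(2W\|G\|_{L^2(L^2)}+C\log W)$. Therefore,
\[
\limsup_{W\to\infty}\big(\|u(0)\|_0+\|f\|_{L^2(H^*)}\big)
\le8M\,\frac{\|w(0)\|_0+\|G\|_{L^2(L^2)}}{\|w(S)\|_0}<\frac1M.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec_conclusion}

For axisymmetric flow in a pipe, the existence theorem of Leray and Hopf fails under the static pressure condition and under the do-nothing condition, even locally in time. Within the family (\ref{bcT}), it holds exactly when the boundary term in the energy balance has the right sign. Thus the dynamic pressure in the total pressure condition cannot be dropped, and the backflow coefficient $1/2$ cannot be lowered.

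Several questions are left open. To exclude weak solutions without symmetry by our method, one would need a uniqueness theorem in the three-dimensional energy class. The method says nothing about bounded planar domains or about fixed smooth data. We do not know whether Theorems \ref{thm_threshold} (ii) and \ref{thm_static} have counterparts with $f=0$ in general. Finally, for the condition $u\times n=0$, $p+\frac\gamma2|u|^2=0$, it is natural to ask whether $\gamma=1$ is the only value for which solutions exist for all data.

\appendix
\section*{Proofs of Lemmas \ref{lem_compact}, \ref{lem_dense}, \ref{lem_unique}, and \ref{lem_perturb}}

\begin{proof}[Proof of Lemma \ref{lem_compact}]
By dominated convergence, $u^k\rightharpoonup u$ in $L^2(L^2)$, and hence also in $L^2(H^1)$. By Rellich's theorem, for each $\eta>0$ there is an orthogonal projection $P$ of finite rank in $L^2(O)$ such that $\|w\|_0\le\eta\|w\|_{H^1}+\|Pw\|_0$ for all $w\in H^1(O)$. By dominated convergence, $P(u^k-u)\to0$ in $L^2(L^2)$. Since $\eta$ is arbitrary, $u^k\to u$ in $L^2(L^2)$. The traces converge because $\|w\|_{L^2(\partial O)}^2\le C\|w\|_0\|w\|_{H^1}$.
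\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_dense}]
On $\R^2$, smooth compactly supported divergence-free fields are dense among the divergence-free fields, both in $L^2$ and in $H^1$.

Let $v\in\cV_0$. We extend $v_1$ evenly and $v_2,v_3$ oddly in $x$. This corresponds to the even extension of the stream function, so $\dvg v'=0$ in $\R^2$. If $v\in\cV$ in the case (\ref{bcP}), the extension lies in $H^1$. We approximate it on $\R^2$, symmetrize, and restrict to $\Pi$. The approximations belong to $\cC$.

For $v\in\cV$ in the case (\ref{bcT}), we extend $v_3$ evenly and put, for $x<0$,
\[
v_1(x,y):=3v_1(-x,y)-2v_1(-2x,y),\qquad v_2(x,y):=-3v_2(-x,y)+4v_2(-2x,y).
\]
This extension is divergence-free and lies in $H^1$. We approximate it and restrict to $\Pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_unique}]
Let $v$ and $\tilde v$ be two solutions, and let $e:=v-\tilde v$, extended by zero to $t<0$. By (\ref{lady}), these fields lie in $L^4(\Pi\times(0,S))$ and their traces lie in $L^3(\partial\Pi\times(0,S))$. The two nonlinear terms lie in the dual spaces $L^{4/3}$ and $L^{3/2}$, respectively. We mollify the equation for $e$ in time, test it with the mollification of $e$, and pass to the limit. This gives, for a.e.\ $t$,
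\[
\frac12\|e(t)\|_0^2+\int_0^t\|\nabla e\|_0^2\,ds=-\int_0^t\{b(v,e)-b(\tilde v,e)\}\,ds.
\]
We have $\int_\Pi((v'\cdot\nabla)e)\cdot e=-\frac12\int_{\partial\Pi}v_1|e|^2$, and $\sigma$ is Lipschitz with $\sigma(0)=0$. Hence,
\begin{align}\tag{A.1}\label{difference}
|b(v,e)-b(\tilde v,e)|\le\Big|\int_\Pi((e'\cdot\nabla)\tilde v)\cdot e\Big|+C\int_{\partial\Pi}(|v|+|\tilde v|)|e|^2.
\end{align}
By (\ref{lady}) and Young's inequality, the right-hand side is at most
\[
\|\nabla e\|_0^2+C\big(\|\nabla\tilde v\|_0^2+\|v\|_{L^3(\partial\Pi)}^3+\|\tilde v\|_{L^3(\partial\Pi)}^3\big)\|e\|_0^2.
\]
The factor in parentheses is integrable in time. By Gronwall's inequality, $e=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_perturb}]
We seek $v=\tilde v+e$, where $e(0)=0$ and
\[
\frac d{dt}(e,\varphi)+(\nabla e,\nabla\varphi)+b(\tilde v+e,\varphi)-b(\tilde v,\varphi)=\langle g-\tilde g,\varphi\rangle.
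\]
We use the Galerkin method with a sequence in $\cC$ whose span is dense in $\cV$. We integrate by parts in the first term on the right of (\ref{difference}), and we use $|\tilde v|\le K$ and (\ref{lady}). This gives, for all $e\in\cV$,
\[
|b(\tilde v+e,e)-b(\tilde v,e)|\le CK\|e\|_0\|\nabla e\|_0+C_1\|e\|_0\|\nabla e\|_0^2,
\]
where $C$ and $C_1$ depend only on $\alpha$ and $\beta$. As long as $C_1\|e\|_0\le\frac14$, the Galerkin solutions satisfy
\[
\frac d{dt}\|e\|_0^2+\|\nabla e\|_0^2\le C(1+K^2)\|e\|_0^2+C\|g-\tilde g\|_{\cV^*}^2.
\]
If $\eps_0$ is small, Gronwall's inequality shows that this restriction is never violated on $(0,S)$, and that $\|e\|_E\le C\|g-\tilde g\|_{L^2(\cV^*)}$. As in Step 3 of Section \ref{sec_ring}, a subsequence converges weakly in $\cV_0$ for a.e.\ $t$. Lemma \ref{lem_compact}, applied on each $D_R$, then allows us to pass to the limit.
\end{proof}

\end{document}
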